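\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\gpr}{g_{\mathrm{prod}}}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\S}{\mathbb S}
\renewcommand{\H}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prob}{Problem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Critical metrics for the $L^2$-norm of curvature]{Nontrivial critical metrics for the $L^2$-norm of curvature on closed four-manifolds}
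\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a critical metric of $\int|\Rm|^2$ on a closed four-manifold need not be Einstein or scalar-flat. Every oriented $\S^2$-bundle over a closed oriented surface, including $\S^2\times\S^2$, carries infinitely many non-Einstein critical metrics of positive scalar curvature. Closed examples are also obtained for every functional $\int|W|^2+t\,\scal^2$ with $t\neq0$. The construction starts from the product metric on $\S^4\setminus\S^1\cong\S^2\times\H^2$ and treats its compact quotient as a variable. Pinching the hyperbolic base then gives critical metrics with fixed energy and unbounded Morse index.
\end{abstract}

\maketitle

\section{Introduction}

A classical way of looking for distinguished metrics on a closed manifold $M$, going back to Berger~\cite{berger}, is to study the critical points of
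\begin{equation*}
\cR(g)=\int_M|\Rm_g|^2\,\mathrm{vol}_g.
\end{equation*}
This is most natural if $\dim M=4$, as we assume from now on, since $\cR$ is then scale invariant. With full tensor norms, the Chern--Gauss--Bonnet formula reads
\begin{equation}\label{eq:gb}
32\pi^2\chi(M)=\int_M\Big(|W|^2-2|\Ric_0|^2+\tfrac16\scal^2\Big)\mathrm{vol}_g,
\end{equation}
where $W$ is the Weyl tensor and $\Ric_0$ is the traceless Ricci tensor. Thus, up to constant factors and topological terms, the quadratic curvature functionals are $\int\scal^2$ and
\begin{equation*}
\cB_t(g)=\int_M\big(|W|^2+t\,\scal^2\big)\mathrm{vol}_g,\qquad t\in\R.
\end{equation*}
For instance, $\cR=2\cB_{1/6}-32\pi^2\chi(M)$ and $\int|\Ric|^2=\frac12\cB_{2/3}-16\pi^2\chi(M)$.

If $t\ne0$, critical metrics of $\cB_t$ have constant scalar curvature, and their Bach tensor is a nonzero multiple of $\scal\cdot\Ric_0$. Einstein metrics and scalar-flat Bach-flat metrics solve this equation because both sides vanish. We call a critical metric \emph{nontrivial} if it is neither Einstein nor scalar-flat. The classical critical metrics of $\cR$, see Besse~\cite[\S4.H]{besse} and LeBrun~\cite{lebrun}, are all trivial, which leaves the following basic question.

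\begin{prob}
Is every critical metric of $\cR$ on a closed four-manifold either Einstein or scalar-flat?
\end{prob}

To the best of our knowledge, this has remained open, and most results point towards rigidity. K\"ahler metrics give no nontrivial examples, by the work of Derdzi\'nski~\cite{derdzinski}. Gursky and Viaclovsky~\cite{gv1} proved that many Einstein metrics are isolated critical points of quadratic functionals, and Catino~\cite{catino} obtained rigidity under curvature assumptions. Homogeneous critical metrics are classified in~\cite{bcgv}. In other dimensions, see Lamontagne~\cite{lamontagne} for a non-Einstein example on $\S^3$, and Euh and Park~\cite{ep} for recent results in dimension at least five.

The closest existence result is also due to Gursky and Viaclovsky~\cite{gv2}, who constructed critical metrics of $\cB_t$ on certain connected sums by gluing. In their theorem $t$ cannot be prescribed: it is \emph{some} number near a specific negative value. There are also elementary examples for special values of $t$, such as products of surfaces of constant curvature for $t=-\frac13$. Neither construction reaches $t=\frac16$.

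In this paper, we answer the above question in the negative.

\begin{mainthm}
Let $M$ be an oriented $\S^2$-bundle over a closed oriented surface of any genus, e.g., $\S^2\times\S^2$ or $\CP^2\#\overline{\CP}{}^2$. Then $M$ carries a sequence of critical metrics of $\cR$ that have positive scalar curvature and are not Einstein, along which $\cR\to+\infty$.
\end{mainthm}

A related construction appears in the work of Bettiol, Piccione and Santoro~\cite{bps} on the singular Yamabe problem. They observed that the product metric $\gpr$ on $\S^m\setminus\S^1\cong\S^{m-2}\times\H^2$ acquires parameters through its compact quotients $\S^{m-2}\times\Sigma$. By varying the quotient, they found branches of new periodic solutions issuing from $\gpr$, which are detected by the small eigenvalues of pinched hyperbolic surfaces. This requires $m\geq5$, because $\gpr$ is scalar-flat if $m=4$. In that excluded dimension, however, $\gpr$ is a trivial critical metric of every $\cB_t$.

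We also vary the quotient, and allow it to be twisted. Let $\Sigma$ be a closed oriented surface, and let $M_d\to\Sigma$ be the $\S^2$-bundle associated with a circle bundle of degree $d\geq1$. This is the trivial bundle if $d$ is even, and the nontrivial oriented bundle if $d$ is odd. For a natural class of metrics on $M_d$, the equations depend on $\Sigma$ and $d$ only through
\begin{equation*}
\kappa=\chi(\Sigma)/d,
\end{equation*}
which can be treated as a real parameter. The metric $\gpr$ corresponds to $\kappa=-\infty$. We show that a branch of nontrivial solutions issues from it, and that solutions exist up to and slightly beyond $\kappa=0$, where the base becomes a sphere.

\begin{theorem}\label{thm:existence}
The functional $\cB_t$ has a nontrivial critical metric on $M_d$ in each of the following cases:
\begin{itemize}
\item[(a)] $t\notin\{0,-\frac13\}$ and $\kappa\leq\kappa_t$, where $\kappa_t<0$ depends only on $t$;
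\item[(b)] $t>0$ and $\kappa<0$;
\item[(c)] $0<t\leq\frac16$ and $|\kappa|\leq\frac1{25}$.
\end{itemize}
In cases {\rm(b)} and {\rm(c)}, its scalar curvature is positive.
\end{theorem}

Together with the products mentioned above, this gives closed nontrivial examples for every prescribed $t\neq0$. One difference with \cite{bps} should be stressed. For $t>0$ the product metric is an absolute minimizer of $\cB_t$, so its Morse index cannot jump, and we obtain existence from the Implicit Function Theorem and from minimization instead. The latter relies on a strict energy inequality, in the spirit of Aubin's approach to the Yamabe problem~\cite{aubin}. Once the twist has made the scalar curvature positive, the pinching argument of \cite{bps} does apply in dimension four:

\begin{theorem}\label{thm:index}
Let $\Sigma$ have genus $\geq2$, let $0<t\leq\frac16$, and let $d$ be sufficiently large. Then $M_d$ carries nontrivial critical metrics of $\cB_t$ with arbitrarily large Morse index, all of which are locally isometric and have the same volume and the same value of $\cB_t$.
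\end{theorem}

For product metrics, the destabilizing effect of small eigenvalues on quadratic functionals was noticed by Bhattacharya and Maity~\cite{bm}.

In Section~\ref{sec:weyl}, we describe our class of metrics and study its Weyl energy. Section~\ref{sec:crit} sets up the variational problem and produces its critical points. The theorems above are proved in Section~\ref{sec:proofs}.

\section{Weyl energy of ruled surfaces}\label{sec:weyl}

Let $h$ be a metric of constant curvature on $\Sigma$, with area form $\omega$ and area $2\pi d$. Its curvature is $\kappa=\chi(\Sigma)/d$. Let $P\to\Sigma$ be a principal $\R/2\pi\mathbb Z$-bundle with a connection form $\theta$ such that $\dd\theta=\omega$, so that $M_d=P\times_{\S^1}\S^2$. We consider the metrics
\begin{equation}\label{eq:gF}
g_F=\frac{\dd z^2}{F(z)}+F(z)\,\theta^2+h\quad\text{on }(-L,L)\times P,
\end{equation}
where $z/L$ is the height function of $\S^2$. If $F$ is smooth on $[-L,L]$ and positive on $(-L,L)$, then $g_F$ extends smoothly to $M_d$ precisely when
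\begin{equation}\label{eq:bc}
F(\pm L)=0,\qquad F'(\pm L)=\mp2.
\end{equation}
Up to a conformal factor, this is the ansatz of Calabi~\cite{calabi}. The following facts about it are standard, see \cite{acg,derdzinski}, and also Naff and Weber~\cite{nw}, who consider the Euler--Lagrange equation of $\cB_t$ for $\mathsf U(2)$-invariant metrics. Our Laplacians are nonnegative.

\begin{lemma}\label{lem:curv}
For functions $\phi=\phi(z)$, we have $\int_{M_d}\phi\,\mathrm{vol}_{g_F}=4\pi^2d\int_{-L}^L\phi\,\dd z$ and $\Delta\phi=-(F\phi')'$. The scalar curvature and the Weyl tensor of $g_F$ satisfy
\begin{equation*}
\scal_{g_F}=R_F:=2\kappa-F''-\tfrac12F,\qquad |W|^2=\tfrac16(s_+^2+s_-^2),
\end{equation*}
where $s_\pm=2\kappa-F''\mp3F'-2F$.
\end{lemma}

\begin{proof}
The volume form is $\dd z\wedge\theta\wedge\omega$, which gives the first two claims. The projection onto $\Sigma$ is a Riemannian submersion with totally geodesic fibers of curvature $-F''/2$, whose O'Neill tensor has squared norm $F/2$. This gives $R_F$. Recall that
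\begin{equation}\label{eq:conf}
\scal_{u^2g}=u^{-3}(6\Delta u+\scal_g\,u).
\end{equation}
The metrics $e^{\pm z}g_F$ are K\"ahler, with K\"ahler forms $\dd(e^{\pm z}\theta)$ inducing opposite orientations. By \eqref{eq:conf}, their scalar curvatures are $e^{\mp z}s_\pm$. The last claim follows, since $|W^+|^2=\frac16\scal^2$ on a K\"ahler surface and $|W^\pm|^2\mathrm{vol}$ is conformally invariant.
\end{proof}

\subsection{An energy threshold}
From now on, $\kappa$ is an arbitrary real number, unless $M_d$ is mentioned. Let $\cA$ be the set of \emph{profiles}, i.e., pairs $(L,F)$ with $L>0$ and $F\in H^2(-L,L)$ satisfying \eqref{eq:bc}. Writing
\begin{equation}\label{eq:rescale}
z=Ly,\qquad F(z)=Lf(y),\qquad f_0(y)=1-y^2,
\end{equation}
we identify $\cA$ with $\R_+\times\big(f_0+H^2_0(-1,1)\big)$. The subset $\cA_+$ of profiles with $F>0$ on $(-L,L)$ is open. Define the smooth functional
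\begin{equation*}
\cW\colon\cA\to\R,\qquad \cW(L,F)=\int_{-L}^L(s_+^2+s_-^2)\,\dd z.
\end{equation*}

\begin{lemma}\label{lem:threshold}
For all $(L,F)\in\cA$ and $z_0\in[-L,L]$, we have
\begin{align}
\cW&=32\kappa+2\int_{-L}^L\big(F''^2+5F'^2+4(F-\kappa)^2\big)\dd z,\label{eq:coercive}\\
\cW&\geq48+24\kappa^2-12F'(z_0)^2-24\big(F(z_0)-\kappa\big)^2.\label{eq:threshold}
\end{align}
In particular, if $\cW<48$, then $F$ has no double zeros, and
\begin{equation}\label{eq:Lbounds}
\frac{16}{\cW-32\kappa}\leq L\leq\frac{3(\cW-32\kappa)}{2(48-\cW)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $s_+^2+s_-^2=2\big(F''+2(F-\kappa)\big)^2+18F'^2$. Since $\int FF''=-\int F'^2$ and $\int F''=-4$, this gives \eqref{eq:coercive}. Next, $s_-^2-s_+^2=12H'$, where $H=\kappa^2-\frac12F'^2-(F-\kappa)^2$ satisfies $H(\pm L)=-2$. Therefore,
\begin{equation*}
\cW\geq\int_{-L}^{z_0}(s_-^2-s_+^2)\,\dd z+\int_{z_0}^L(s_+^2-s_-^2)\,\dd z=24\big(H(z_0)+2\big),
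\end{equation*}
which is \eqref{eq:threshold}. At a double zero of $F$, this reads $\cW\geq48$. The lower bound in \eqref{eq:Lbounds} follows from \eqref{eq:coercive} and $\int F''^2\geq8/L$. Integrating \eqref{eq:threshold} in $z_0$ and using \eqref{eq:coercive}, we get $2L(48-\cW)\leq3(\cW-32\kappa)$, which is the upper bound.
\end{proof}

\subsection{Extremal profiles}
For fixed $L$, the minimizer of $\cW$ is explicit. Set
\begin{equation*}
T=\tanh L,\quad S=\sech L,\quad N=T(3-T^2)=T(2+S^2),\quad x=-\kappa T,
\end{equation*}
and define
\begin{equation}\label{eq:FL}
\begin{gathered}
F_L(z)=\kappa+a\cosh z+b\cosh2z,\\
a=\frac{2S(2-S^2+2x)}{N},\qquad b=-\frac{(2+x)S^2}{N}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:FL}
The function $F_L$ is the unique critical point, and the minimizer, of $\cW(L,\cdot)$. The minimum value is
\begin{equation}\label{eq:w}
w(L)=48\left(T+\frac{(S^2-x)^2}{N}\right),
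\end{equation}
and $w(L)\geq32(1-|\kappa|)$. If $-2<x\leq S$, then $(L,F_L)\in\cA_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, $\cW(L,\cdot)$ is strictly convex, and its Euler--Lagrange equation for $G=F-\kappa$ is $G''''-5G''+4G=0$. Using $\kappa N=-x(2+S^2)$, $\cosh2L=(2-S^2)/S^2$ and $\sinh 2L=2T/S^2$, one checks that $F_L$ satisfies this equation and \eqref{eq:bc}. At $z=L$, we have $G=-\kappa$, $G'=-2$, and
\begin{equation*}
G''=-\kappa-\frac{3(2+x)(2-S^2)}N,\qquad G'''=-2-\frac{12(2+x)T}N.
\end{equation*}
Integrating \eqref{eq:coercive} by parts,
\begin{align*}
w(L)&=32\kappa+4\big(G''G'-G'''G+5G'G\big)(L)\\
&=72\kappa+\frac{24(2+x)(2-S^2+2x)}N=\frac{48}N\big(x^2-2xS^2+2-S^2\big).
\end{align*}
This is \eqref{eq:w}, because $2-S^2-S^4=TN$. The last parenthesis is at least $1+T^2-2|\kappa|T\geq2T(1-|\kappa|)$. Since $N\leq3T$ and $w\geq0$, we get $w(L)\geq32(1-|\kappa|)$.

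If $x>-2$, then $b<0$, so $F_L$ is a concave function of $\cosh z$ that vanishes at $\cosh L$. Hence it is positive on $(-L,L)$ provided $F_L(0)>0$. This holds for $x\leq S$, since $NF_L(0)=2(1-S)\big(S(2+S)-x(1-S)\big)$.
\end{proof}

The critical points of $\cW$ correspond to the Bach-flat K\"ahler metrics of Hwang and Simanca~\cite{hs} and T\o nnesen-Friedman~\cite{tf}. The next result is what will prevent our critical metrics from being scalar-flat.

\begin{proposition}\label{prop:positive}
If $\kappa\leq1$ and $(L,F)\in\cA$ is a critical point of $\cW$, then $R_F>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:FL}, $F=F_L$ and $w'(L)=0$. Let $p=S^2-x=1-T^2+\kappa T$, and note that $T\frac{\dd p}{\dd T}=p+S^2-2$ and $\frac{\dd N}{\dd T}=3S^2$. Differentiating \eqref{eq:w} with respect to $T$ gives
\begin{equation*}
N^2+2p(p+S^2-2)(2+S^2)-3S^2p^2=0.
\end{equation*}
In terms of $q=p/(2+S^2)$, this factors as
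\begin{equation*}
\big((2+S)q-(1+S)\big)\big((2-S)q-(1-S)\big)=0.
\end{equation*}
If the first factor vanishes, then $x=(S^2-2S-2)/(2+S)<-1$, which is impossible for $\kappa\leq1$. Thus $x=(S^2+2S-2)/(2-S)$, and \eqref{eq:FL} becomes
\begin{equation*}
(\kappa,a,b)=\frac{1}{T(2-S)}\big(2-2S-S^2,\ 2S^2,\ -S^2\big).
\end{equation*}
Writing $c=\cosh z\geq1$, we conclude that
\begin{equation*}
R_F=\tfrac32\big(\kappa-a\cosh z-3b\cosh2z\big)=\frac{3\big(1-S+S^2(c-1)(3c+2)\big)}{T(2-S)}>0.\qedhere
\end{equation*}
\end{proof}

\section{Critical metrics on twisted quotients}\label{sec:crit}

Throughout this section, we fix $t\neq0$ and set $\rho=6t$.

\subsection{Variational setup}
We look for critical metrics of the form $u^2g_F$, with $u=u(z)$. Let $V$ be the Hilbert space of functions $v$ on $(-1,1)$ such that $\int(f_0v'^2+v^2)\,\dd y<\infty$. This is the rotationally invariant part of $H^1(\S^2)$, so it embeds compactly in $L^p$ for all $p<\infty$. As in \eqref{eq:rescale}, we regard $u(z)=v(z/L)$ as an element of $V$. On $\cA_+\times(V\setminus\{0\})$, consider the smooth functionals
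\begin{equation*}
Q=\int_{-L}^L\big(6Fu'^2+R_Fu^2\big)\dd z,\qquad \cJ=\cW+\rho\,\frac{Q^2}{\int_{-L}^Lu^4\,\dd z}.
\end{equation*}
Note that $\cJ$ is invariant under scaling $u$. We say that $u$ is \emph{normalized} if $u\geq0$ and $\int u^4\,\dd z=1$.

Suppose that $F$ and $u>0$ are smooth and $\kappa=\chi(\Sigma)/d$. By \eqref{eq:conf}, the average scalar curvature of $g=u^2g_F$ is $\overline{\scal}_g=Q/\int u^4\,\dd z$. Hence, by Lemma~\ref{lem:curv},
\begin{equation}\label{eq:reduction}
\cB_t(g)=\frac{2\pi^2d}{3}\left(\cJ(L,F,u)+\rho\int_{-L}^L\big(\scal_g-\overline{\scal}_g\big)^2u^4\,\dd z\right).
\end{equation}

\begin{proposition}\label{prop:critical}
Let $\kappa=\chi(\Sigma)/d\leq1$, and let $(L,F,u)$ be a critical point of $\cJ$ with $u$ normalized. Then $g=u^2g_F$ is a smooth Riemannian metric on $M_d$ with constant scalar curvature $Q\neq0$, and it is critical for $\cB_t$ among all metrics.
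\end{proposition}

\begin{proof}
If $Q=0$, then $(L,F)$ is critical for $\cW$. Proposition~\ref{prop:positive} then gives $R_F>0$, hence $Q>0$. This contradiction shows that $Q\neq0$.

Let us prove regularity. Set $\eta=\frac16(R_Fu-Qu^3)\in L^{3/2}$. Varying $u$ gives $\int(Fu'\phi'+\eta\phi)\,\dd z=0$ for all $\phi\in C^\infty([-L,L])$, so
\begin{equation}\label{eq:ELu}
F(z)u'(z)=\int_{-L}^z\eta=-\int_z^L\eta.
\end{equation}
Since $F$ is comparable to the distance to $\{\pm L\}$, Hardy's inequality gives $u'\in L^{3/2}$. Thus $u$ is continuous on $[-L,L]$, so $\eta\in L^2$, and Hardy's inequality now gives $u'\in L^2$. Varying $F$, we obtain, in the sense of distributions,
\begin{equation}\label{eq:ELF}
\big(F''-\tfrac12\rho Qu^2\big)''=5F''-4(F-\kappa)-3\rho Qu'^2+\tfrac14\rho Qu^2.
\end{equation}
The right-hand side is in $L^1$, so $F''$ is continuous on $[-L,L]$. Suppose inductively that $u,F''\in C^k([-L,L])$. Near $-L$, the functions $(z+L)^{-1}\int_{-L}^z\eta$ and $(z+L)^{-1}F>0$ are of class $C^k$, and similarly near $L$. Hence $u\in C^{k+1}$ by \eqref{eq:ELu}, and then $F''\in C^{k+1}$ by \eqref{eq:ELF}. Therefore $g_F$ and $u$ are smooth on $M_d$, and $6\Delta u+R_Fu=Qu^3$. By the strong maximum principle $u>0$, and $\scal_g=Q$ by \eqref{eq:conf}.

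It remains to verify the principle of symmetric criticality~\cite{palais} for our local symmetries. Let $\mathcal G$ be the $L^2$-gradient of $\cB_t$ at $g$. This is a smooth symmetric $2$-tensor, invariant under local isometries. Every isometry between small disks in $\Sigma$ lifts to a map of $P$ taking $\theta$ to $\pm\theta$, according to its effect on the orientation. These lifts and the circle action are local isometries of $g$, and they act transitively on the level sets of $z$. At a point with $|z|<L$, the isotropy contains a copy of $\mathsf O(2)$ that acts in the standard way on the horizontal plane, by the determinant on $\theta$, and trivially on $\dd z$. It follows that, for small $s$,
\begin{equation*}
g_s:=g+s\,\mathcal G=A_s(z)\,\dd z^2+B_s(z)\,\theta^2+C_s(z)\,h.
\end{equation*}
Here $B_s$ is the squared length of the action field, and $\sqrt{A_sB_s}\,\dd z\wedge\theta$ is the area form of the fibers. Thus $B_s$, $C_s>0$ and $A_sB_s>0$ are smooth on $M_d$, hence smooth functions of $z\in[-L,L]$, and they are polynomial in $s$. Set
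\begin{equation*}
u_s^2=C_s,\qquad F_s=B_s/C_s,\qquad \dd\zeta=C_s^{-1}\sqrt{A_sB_s}\;\dd z,
\end{equation*}
where $\zeta$ ranges over a symmetric interval $[-L_s,L_s]$. In the coordinate $\zeta$, we have $g_s=u_s^2\,g_{F_s}$, and $F_s$ satisfies \eqref{eq:bc} because $g_s$ is smooth. So $(L_s,F_s,u_s)$ is a smooth path in $\cA_+\times V$ through $(L,F,u)$. Along this path, the last term in \eqref{eq:reduction} is $O(s^2)$. Therefore,
\begin{equation*}
\int_{M_d}|\mathcal G|^2\,\mathrm{vol}_g=\frac{\dd}{\dd s}\Big|_{s=0}\cB_t(g_s)=\frac{2\pi^2d}3\,\frac{\dd}{\dd s}\Big|_{s=0}\cJ(L_s,F_s,u_s)=0.\qedhere
\end{equation*}
\end{proof}

\subsection{The branch issuing from the product metric}
For $\kappa<0$, write $\kappa=-1/\varepsilon$, $L=\varepsilon\ell$ and $h=\varepsilon h_0$, so that $h_0$ has curvature $-1$. In the variables \eqref{eq:rescale},
\begin{equation*}
\varepsilon^{-1}g_F=\ell\left(\frac{\dd y^2}{f}+f\,\theta^2\right)+h_0,\qquad \dd\theta=\varepsilon\,\mathrm{vol}_{h_0}.
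\end{equation*}
For $\varepsilon=0$, $\ell=1$ and $f=f_0$, the right-hand side is the metric $\gpr$ of $\S^2\times\H^2$.

\begin{proposition}\label{prop:branch}
Assume $\rho\neq-2$. There is a smooth path $(\ell_\varepsilon,f_\varepsilon,v_\varepsilon)$, defined for small $\varepsilon\geq0$ and starting at $(1,f_0,1)$, such that for $\varepsilon>0$ it is a critical point of $\cJ$ with $\kappa=-1/\varepsilon$, and $v_\varepsilon\geq0$.
\end{proposition}

\begin{proof}
In the new variables,
\begin{align*}
\varepsilon\cJ&=\frac1\ell\left(2\int_{-1}^1\Big((2\ell+f''+2\varepsilon^2\ell^2f)^2+9\varepsilon^2\ell^2f'^2\Big)\dd y+\rho\,Y^2\right),\\
Y&=\|v\|_{L^4}^{-2}\int_{-1}^1\Big(6fv'^2-\big(2\ell+f''+\tfrac12\varepsilon^2\ell^2f\big)v^2\Big)\dd y.
\end{align*}
Both expressions are smooth across $\varepsilon=0$. Let $V_0\subset V$ be the subspace of functions with zero average. At $(\varepsilon,\ell,f)=(0,1,f_0)$, we have $Y=6\|v\|_{L^4}^{-2}\int f_0v'^2$, which has a nondegenerate minimum on $1+V_0$ at $v=1$. By the Implicit Function Theorem, this continues to a critical point $v(\varepsilon,\ell,f)$ of $Y$ on $1+V_0$. By scale invariance, it is also critical on $V\setminus\{0\}$.

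Substituting it in $\varepsilon\cJ$ gives a smooth function $\Phi_\varepsilon(\ell,f)$. For $(\dot\ell,\dot f)\in\R\times H^2_0$, we have $\int\dot f''=0$. So, at $\varepsilon=0$, the quantity $Y$ equals $-2\sqrt2\,\dot\ell$ to first order, and
\begin{equation*}
\Phi_0(1+\dot\ell,f_0+\dot f)=8(2+\rho)\,\dot\ell^2+2\int_{-1}^1(\dot f'')^2\,\dd y+O\big(\|(\dot\ell,\dot f)\|^3\big).
\end{equation*}
As $\rho\neq-2$, the point $(1,f_0)$ is a nondegenerate critical point of $\Phi_0$. It continues to a path of critical points of $\Phi_\varepsilon$, which give critical points of $\cJ$.

Finally, $v=v_\varepsilon$ is a weak solution of $6(fv')'=Uv$, where $\|U\|_{L^2}\to0$ as $\varepsilon\to0$. Testing with the negative part $v_-$ gives $6\int f(v_-')^2\leq\|U\|_{L^2}\|v_-\|_{L^4}^2$. Since $v$ is close to $1$, the function $v_-$ vanishes on at least half of the interval. The Poincar\'e--Sobolev inequality on $\S^2$ then gives $\|v_-\|^2_{L^4}\leq C\int f(v_-')^2$, with $C$ independent of $\varepsilon$. Hence $v_-=0$ for small $\varepsilon$.
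\end{proof}

\subsection{Minimizers}
Assume now that $\rho>0$. In order to move far from the product metric, and to control the sign of the scalar curvature, we minimize the $C^1$ functional
\begin{equation*}
\cJ^+_\kappa=\cW+\rho\,\frac{\max\{Q,0\}^2}{\int_{-L}^Lu^4\,\dd z}
\end{equation*}
over $\cA_+\times(V\setminus\{0\})$. Compactness holds below the threshold of Lemma~\ref{lem:threshold}.

\begin{lemma}\label{lem:compact}
Suppose that $\kappa_j\to\kappa$, that $u_j$ are normalized, and that
\[\limsup_{j\to\infty}\cJ^+_{\kappa_j}(L_j,F_j,u_j)<48.\]
Then there are $(L,F)\in\cA_+$ and a normalized $u$ such that, along a subsequence, $L_j\to L$, and the values of $Q$ and $\cJ^+_\kappa$ at $(L,F,u)$ are at most the lower limits of the corresponding values at $(L_j,F_j,u_j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lbounds} and \eqref{eq:coercive}, we may assume that $L_j\to L>0$, and that $f_j\to f$ weakly in $H^2$ and strongly in $C^1$. Then $F\geq0$ and $\cW(L,F)\leq\liminf\cW(L_j,F_j)<48$. An interior zero of $F$ would be a double zero, so $(L,F)\in\cA_+$ by Lemma~\ref{lem:threshold}. Moreover, $f_j/f_0\to f/f_0$ uniformly, and the limit is bounded away from zero.

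The values of $Q$ are bounded from above, and $R_{F_j}$ and $u_j^2$ are bounded in $L^2$. Hence $v_j$ is bounded in $V$, and we may assume that it converges weakly in $V$ and strongly in $L^4$. The limit $u$ is normalized. The term $\int R_{F_j}u_j^2$ converges, since it pairs a weakly and a strongly convergent sequence in $L^2$, and the term $\int F_ju_j'^2$ is lower semicontinuous. The claims follow.
\end{proof}

We now establish the key strict inequality.

\begin{proposition}\label{prop:test}
If $\kappa<0$, then $\inf\cJ_\kappa^+<48$ for every $\rho>0$. If $|\kappa|\leq\frac1{25}$ and $0<\rho\leq1$, then $\inf\cJ^+_\kappa<47.94$.
\end{proposition}

\begin{proof}
We test with $F=F_L$ and $u=c^{-1/2}$, where $c=\cosh z$. Let $\alpha\in(0,\frac\pi2)$ be defined by $\sin\alpha=T$ and $\cos\alpha=S$. The integrals of $c$, $c^{-1}$, $c^{-2}$ and $c^{-3}$ over $[-L,L]$ are $2T/S$, $2\alpha$, $2T$ and $ST+\alpha$, respectively. In particular, $\int u^4=2T$. Since $6u'^2=\frac32(c^{-1}-c^{-3})$, we have
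\begin{equation}\label{eq:Qtest}
\begin{aligned}
Q&=\int_{-L}^L\left(\frac{2\kappa+F-F''}{c}-\frac{3F}{2c^3}\right)\dd z\\
&=\int_{-L}^L\left(\frac{3\kappa}c-6bc-\frac{3a}{2c^2}-\frac{3(\kappa-b)}{2c^3}\right)\dd z\\
&=\frac3N\Big(ST(4+S^2+x)-\alpha\big(S^2+x(3+2S^2)\big)\Big).
\end{aligned}
\end{equation}

If $\kappa<0$, choose $L$ with $\sinh L=-1/\kappa$, that is, $x=S$. Then $(L,F_L)\in\cA_+$ by Lemma~\ref{lem:FL}. We use the classical inequality $\alpha\geq3\sin\alpha/(2+\cos\alpha)$, which holds because the difference of the two sides has derivative $(1-\cos\alpha)^2/(2+\cos\alpha)^2$. It gives
\begin{equation*}
Q\leq\frac{3ST}{N}\left(4+S+S^2-\frac{3(3+S+2S^2)}{2+S}\right)=-\frac{3ST(1-S)^3}{N(2+S)}<0.
\end{equation*}
Since $1-S\leq T^2$ and $N>2T$, it follows from \eqref{eq:w} that
\begin{equation*}
\cJ_\kappa^+=w(L)=48\left(T+(1-T)\frac{(1+T)(1-S)^2}{N}\right)<48.
\end{equation*}

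If $|\kappa|\leq\frac1{25}$, choose $T=\frac45$ and $S=\frac35$. Then $N=1.888$, $|x|\leq0.032$ and $0.92<\alpha<0.93$. Again $(L,F_L)\in\cA_+$, and \eqref{eq:w} and \eqref{eq:Qtest} give
\begin{align*}
w(L)&\leq48\left(0.8+\frac{0.392^2}{1.888}\right)<42.31,\\
Q&=\frac{3}{1.888}\big(2.0928-0.36\,\alpha-x(3.72\,\alpha-0.48)\big)<\frac{3\cdot1.86}{1.888}<3.
\end{align*}
Thus, for $\rho\leq1$, we have $\cJ_\kappa^+<42.31+9/1.6<47.94$.
\end{proof}

\begin{theorem}\label{thm:minimizer}
In both cases of Proposition~\ref{prop:test}, the infimum of $\cJ^+_\kappa$ is attained with $u$ normalized. Every minimizer has $Q>0$ and is a critical point of $\cJ$.
\end{theorem}

\begin{proof}
Replacing $u$ by a multiple of $|u|$ does not change $\cJ_\kappa^+$, so existence follows from Lemma~\ref{lem:compact} and Proposition~\ref{prop:test}. Since the domain is open, a minimizer is a critical point of $\cJ^+_\kappa$. If $Q\leq0$ there, then the differentials of $\cJ^+_\kappa$ and $\cW$ agree, so $(L,F)$ is critical for $\cW$. By Proposition~\ref{prop:positive}, $R_F>0$ and hence $Q>0$, a contradiction. Thus $Q>0$, and $\cJ^+_\kappa=\cJ$ near the minimizer.
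\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Proposition~\ref{prop:branch} in case (a), and Theorem~\ref{thm:minimizer} in cases (b) and (c), provide a critical point of $\cJ$ with $u\geq0$, which we normalize. By Proposition~\ref{prop:critical}, $g=u^2g_F$ is a critical metric of $\cB_t$ on $M_d$ with scalar curvature $Q\neq0$. In cases (b) and (c), we have $Q>0$.

If $g$ were Einstein, then \eqref{eq:gb} and Lemma~\ref{lem:curv} would give
\begin{equation*}
\frac{2\pi^2d}{3}\,\cW=\int_{M_d}|W|^2\,\mathrm{vol}_g\leq32\pi^2\chi(M_d)=64\pi^2\chi(\Sigma),
\end{equation*}
that is, $\cW\leq96\kappa$. This is impossible if $\kappa<0$. It is also impossible if $|\kappa|\leq\frac1{25}$, since then $\cW\geq30$ by Lemma~\ref{lem:FL}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The manifold $M$ is diffeomorphic to $M_d$ for all $d\geq1$ of the appropriate parity. For each such $d\geq25|\chi(\Sigma)|$, Theorem~\ref{thm:existence}(c) with $t=\frac16$ gives a non-Einstein critical metric $g_d$ of $\cR$ with positive scalar curvature. Since $\cW\geq30$,
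\begin{equation*}
\cR(g_d)=2\cB_{1/6}(g_d)-32\pi^2\chi(M)\geq40\pi^2d-32\pi^2\chi(M)\longrightarrow+\infty.
\end{equation*}
As $\cR$ is scale invariant, infinitely many of the $g_d$ are pairwise nonhomothetic.
\end{proof}

\subsection{Small eigenvalues and the Morse index}
The \emph{Morse index} of a critical metric is the maximal dimension of a space of symmetric $2$-tensors on which the second variation of $\cB_t$ is negative-definite. We denote by $\lambda_k$ the $k$th positive eigenvalue of the Laplacian on functions. As in \cite[Prop.~2.1]{bps}, we use the following consequence of pinching a closed geodesic \cite[Thm.~8.1.2]{buser}: if $\Sigma$ has genus $\geq2$, then for all $k\geq1$ and $\delta>0$ there is a metric $h_0$ of curvature $-1$ on $\Sigma$ with $\lambda_k(h_0)<\frac14+\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For each $d$, fix a minimizer $(L,F,u)$ of $\cJ_\kappa^+$ with $u$ normalized. As $d\to\infty$, we have $\kappa\to0$. We claim that $L$ stays bounded and $Q$ stays bounded away from zero. Indeed, by Proposition~\ref{prop:test}, Lemma~\ref{lem:compact} applies along any sequence $d\to\infty$. Since $\cJ_\kappa^+$ is continuous in $\kappa$ at each fixed triple, the limit minimizes $\cJ_0^+$. It therefore has $Q>0$ by Theorem~\ref{thm:minimizer}, and the claim follows from Lemma~\ref{lem:compact}. Thus, for all large $d$,
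\begin{equation}\label{eq:basic}
|\kappa|\sqrt{2L}<Q/3.
\end{equation}

Fix such a $d$. Each metric $h_0$ of curvature $-1$ on $\Sigma$ gives a nontrivial critical metric $g=u^2g_F$ on $M_d$, by taking $h=h_0/|\kappa|$ in \eqref{eq:gF}. These metrics are locally isometric, and have the same volume and energy. If $\phi$ is a function on $\Sigma$, then the Rayleigh quotient of its pull-back to $(M_d,g)$ is that of $\phi$ on $(\Sigma,h_0)$ multiplied by $|\kappa|\int u^2\,\dd z\leq|\kappa|\sqrt{2L}$. Given $k$, choose $h_0$ with $\lambda_k(h_0)<1$. By the min-max principle and \eqref{eq:basic},
\begin{equation*}
\lambda_k(g)<\scal_g/3.
\end{equation*}

For $\psi\in C^\infty(M_d)$, the Weyl energy of $e^{2s\psi}g$ is independent of $s$, while the integral of its squared scalar curvature is $\int(\scal_g+6s\Delta\psi-6s^2|\dd\psi|^2)^2\,\mathrm{vol}_g$. Hence,
\begin{equation*}
\frac{\dd^2}{\dd s^2}\Big|_{s=0}\cB_t(e^{2s\psi}g)=72\,t\int_{M_d}\Big((\Delta\psi)^2-\tfrac13\scal_g\,|\dd\psi|^2\Big)\mathrm{vol}_g.
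\end{equation*}
This is negative-definite on the span of the eigenfunctions corresponding to $\lambda_1(g),\dots,\lambda_k(g)$, so the Morse index of $g$ is at least $k$.
\end{proof}

\begin{remark}
The threshold $\scal_g/3$ is the same one that governs bifurcation for the Yamabe problem in \cite{bps}. We do not claim that further critical metrics of $\cB_t$ bifurcate when it is crossed. Here $h_0$ is one of the unknowns rather than an external parameter, so a jump in the Morse index does not suffice.
\end{remark}

\begin{remark}
Our results concern critical points. The metrics on $\S^2\times\S^2$ in the Main Theorem are not absolute minimizers of $\cR$, since this manifold admits an Einstein metric. Whether a nontrivial critical metric can be an absolute minimizer, i.e., \emph{optimal} in the sense of \cite{lebrun}, is not addressed here.
\end{remark}

\end{document}
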